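\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Unimodality of freely selfdecomposable laws\\ via the Schwarz--Pick lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hasebe and Thorbj{\o}rnsen that all
freely selfdecomposable probability laws are unimodal. It consists of two
applications of the Schwarz--Pick lemma at a single point.
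\end{abstract}

\section{Introduction}\label{intro}

Let $D_c\mu$ denote the image of a probability measure $\mu$ on $\R$ under
multiplication by $c$. In classical probability $\mu$ is called
\emph{selfdecomposable} when $D_c\mu$ is a convolution factor of $\mu$ for
every $c$ in $(0,1)$. Barndorff-Nielsen and Thorbj{\o}rnsen \cite{BNT}
carried this notion over to free additive convolution $\boxplus$. Their class
$\CL(\boxplus)$ of \emph{freely selfdecomposable} laws consists of those $\mu$
which, for every $c$ in $(0,1)$, can be written as
\begin{equation}\label{SD}
\mu=D_c\mu\boxplus\mu_c
\end{equation}
with some probability measure $\mu_c$.

We say that $\mu$ is \emph{unimodal} if there is a point $\omega$ such that the
restriction of $\mu$ to $\R\setminus\{\omega\}$ has a density which increases
on $(-\infty,\omega)$ and decreases on $(\omega,\infty)$. (Monotonicity is
always meant in the weak sense.) Yamazato \cite{Ya} proved in 1978 that
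classically selfdecomposable laws have this property. On the free side,
unimodality was obtained for the stable laws by Biane in the appendix to
\cite{BP}, for the free gamma laws by Haagerup and Thorbj{\o}rnsen \cite{HaaT},
and finally for all of $\CL(\boxplus)$ by Hasebe and Thorbj{\o}rnsen \cite{HT}.

The proof in \cite{HT}, which is the only one known to us, first treats L\'evy
measures with smooth positive densities. For these it parametrizes the density
of $\mu$ by an implicitly defined boundary curve, using Lindel\"of's theorem,
and bounds the size of its level sets by differentiating an integral twice and
integrating by parts. The general case then requires an approximation of the
L\'evy measure and the free version of Gnedenko's theorem. Hasebe and Sakuma
\cite{HS} later adapted this method to symmetric free L\'evy processes.

The proof given here needs none of these steps, because it never leaves the
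open half-plane. We show that the Cauchy transform $G$ of any law in
$\CL(\boxplus)$ satisfies
\begin{equation}\label{principle}
\im G'(z)=0\quad\Longrightarrow\quad \im G''(z)>0,\qquad(\im z>0).
\end{equation}
This says that every critical point of the Poisson integral
$x\mapsto-\frac1\pi\im G(x+\ri y)$ is a strict local maximum. Hence there is
only one, and the theorem follows as $y\searrow0$. To obtain \eqref{principle}
we apply the Schwarz--Pick lemma to the $R$-transform $R(w)$ and to the
derivative of $wR(w)$.

Several ingredients have a history. That the derivative of $wR(w)$ has
non-positive imaginary part on the lower half-plane is part of a
characterization of $\CL(\boxplus)$ by Hasebe, Sakuma and Thorbj{\o}rnsen
\cite[Theorem~2.7]{HST}; we include a direct proof. The plan of first
locating a critical point in a sector, and then finding the sign of a second
derivative there, comes from \cite[Lemma~3.7]{HT} (see
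Remark~\ref{comparison}). Unimodality of Poisson integrals was studied in
\cite{HU}, and unimodality is characterized through the geometry of the Cauchy
transform in \cite{FHS}. What appears to be new is the derivation of
\eqref{principle} from the Schwarz--Pick lemma.

Section~\ref{background} states the standard facts that we use.
Section~\ref{smoothed} proves \eqref{principle} and the unimodality of the
Poisson integrals, and Section~\ref{general} passes to the limit.

\section{Background}\label{background}

\subsection{Free infinite divisibility}

Write $\C^+$ and $\C^-$ for the open upper and lower half-planes. The Cauchy
transform of a probability measure $\mu$ on $\R$ is the analytic map
\[
G\colon\C^+\to\C^-,\qquad G(z)=\int_\R\frac{\mu(\dd t)}{z-t}.
\]
It has an analytic right inverse $K\colon U\to\C^+$ on a suitable non-empty
open subset $U$ of $\C^-$, and the $R$-transform of $\mu$ is
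$R(w)=K(w)-1/w$. Bercovici and Voiculescu \cite{BV} showed that if $\mu$ is
$\boxplus$-infinitely divisible, then $R$ continues analytically to $\C^-$,
where it has the free L\'evy--Khintchine representation
\begin{equation}\label{LK}
R(w)=\eta+aw+\int_\R\Big(\frac{t}{1-tw}-t1_{[-1,1]}(t)\Big)\rho(\dd t).
\end{equation}
Here $\eta\in\R$, $a\ge0$, and the L\'evy measure $\rho$ has no mass at $0$ and
integrates $\min\{1,t^2\}$. In this case $K(w)=1/w+R(w)$ is also analytic on
all of $\C^-$, and
\begin{equation}\label{inverse}
K(G(z))=z,\qquad(z\in\C^+).
\end{equation}
Indeed, \eqref{inverse} holds on the open set $K(U)$, and so on $\C^+$ by the
identity theorem.

\subsection{Selfdecomposability and unimodality}

By \cite{BNT}, the laws in $\CL(\boxplus)$ are $\boxplus$-infinitely divisible
and have the same L\'evy measures as the classically selfdecomposable laws.
These measures (see \cite[Corollary~15.11]{Sa}) are of the form
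\begin{equation}\label{levy}
\rho(\dd t)=\frac{k(t)}{|t|}\,\dd t,
\end{equation}
where $k\ge0$ increases on $(-\infty,0)$ and decreases on $(0,\infty)$.

About unimodality we need one classical fact: a probability measure which is a
weak limit of unimodal probability measures is itself unimodal
\cite[\S32, Theorem~4]{GK}.

\subsection{The Schwarz--Pick lemma}

If $h$ is analytic on $\C^-$ and $\im h\le0$, then
\begin{equation}\label{SP}
|h'(w)|\le\frac{\im h(w)}{\im w},\qquad(w\in\C^-).
\end{equation}
For self-maps of $\C^-$ this is the usual half-plane form of the Schwarz--Pick
lemma (see e.g.\ \cite[Chapter~1]{Ah}). Any other such $h$ is a real constant
by the open mapping theorem, and then both sides vanish.

\section{The case of Poisson integrals}\label{smoothed}

Fix an arbitrary law $\mu$ in $\CL(\boxplus)$, let $G$, $K$ and $R$ be its
transforms, and put
\[
P(w)=R(w)+wR'(w)=K(w)+wK'(w),\qquad(w\in\C^-).
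\]

\begin{lemma}\label{pick}
We have $\im R\le0$ and $\im P\le0$ on $\C^-$.
\end{lemma}

\begin{proof}
Let $w\in\C^-$ and $c>0$. Taking imaginary parts in \eqref{LK}, inserting
\eqref{levy} and substituting $s=ct$, we get
\[
\frac{\im\big(cR(cw)\big)}{\im w}
=ac^2+\int_\R\frac{c^2|t|\,k(t)}{|1-ctw|^2}\,\dd t
=ac^2+\int_\R\frac{|s|\,k(s/c)}{|1-sw|^2}\,\dd s .
\]
The right hand side is non-negative, and it increases with $c$ because
$k(s/c)$ does. The left hand side is a smooth function of $c$, whose value and
derivative at $c=1$ are $\im R(w)/\im w$ and $\im P(w)/\im w$. Both numbers are
therefore non-negative.
\end{proof}

\begin{lemma}\label{key}
If $z\in\C^+$ and $G'(z)$ is real, then $\im G''(z)>0$.
\end{lemma}

\begin{proof}
Put $w=G(z)$ and $\lambda=K'(w)$. Differentiating \eqref{inverse} once gives
$\lambda G'(z)=1$, so $\lambda$ is real and non-zero. Differentiating it twice
gives
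\begin{equation}\label{second}
G''(z)=-\lambda^{-3}K''(w).
\end{equation}
Since $K(w)=z$, we have at the point $w$
\begin{align*}
R(w)&=z-w^{-1}, & R'(w)&=\lambda+w^{-2},\\
P(w)&=z+\lambda w, & P'(w)&=2\lambda+wK''(w).
\end{align*}
By Lemma~\ref{pick} we may apply \eqref{SP} to $R$ and to $P$. As
$\im z/\im w<0$, this yields
\begin{align}
|\lambda+w^{-2}|&\le\frac{\im z}{\im w}+|w|^{-2}<|w|^{-2},\label{first-ineq}\\
|2\lambda+wK''(w)|&\le\frac{\im z}{\im w}+\lambda<\lambda.\label{second-ineq}
\end{align}
In particular $\lambda>0$. Write $w^{-1}=r\e^{\ri\theta}$ with $r>0$ and
$0<\theta<\pi$. Squaring \eqref{first-ineq} gives
$\lambda^2+2\lambda r^2\cos2\theta<0$. Hence $\cos2\theta<0$, that is,
\[
\sin\theta>\tfrac{1}{\sqrt2}.
\]
Multiplying \eqref{second-ineq} by $r$ gives
$|K''(w)+2\lambda r\e^{\ri\theta}|<\lambda r$, and so
\[
\im K''(w)<\lambda r(1-2\sin\theta)<0 .
\]
The claim now follows from \eqref{second}.
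\end{proof}

\begin{proposition}\label{poisson}
For every $y>0$ the probability density
\[
f_y(x)=-\frac1\pi\im G(x+\ri y)
=\frac1\pi\int_\R\frac{y}{(x-t)^2+y^2}\,\mu(\dd t),\qquad(x\in\R),
\]
is unimodal. More precisely, there is a point $\omega$ such that $f_y'>0$ on
$(-\infty,\omega)$ and $f_y'<0$ on $(\omega,\infty)$.
\end{proposition}

\begin{proof}
The function $f_y$ is smooth and positive, and it vanishes at $\pm\infty$ by
dominated convergence. It therefore attains its maximum at some point $\omega$.
By Lemma~\ref{key}, $f_y'(x)=0$ implies $f_y''(x)<0$, so all critical points
are strict local maxima. If there were two of them, the minimum of $f_y$ on the
closed interval joining them would be attained in the interior, at a critical
point with $f_y''\ge0$, which is impossible. Thus $f_y'$ has constant sign on
each side of $\omega$, and the signs are as stated because $\omega$ is the
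maximum point.
\end{proof}

\section{The general case}\label{general}

\begin{theorem}[Hasebe and Thorbj{\o}rnsen]\label{main}
Every freely selfdecomposable probability measure on $\R$ is unimodal.
\end{theorem}

\begin{proof}
Let $\mu\in\CL(\boxplus)$. Take classically independent random variables $X$
and $Y$, where $X$ has law $\mu$ and $Y$ has the standard Cauchy law. For $y>0$
the density of $X+yY$ is $f_y$, so its law is unimodal by
Proposition~\ref{poisson}. As $y\searrow0$ these laws converge weakly to $\mu$.
Hence $\mu$ is unimodal by \cite[\S32, Theorem~4]{GK}.
\end{proof}

\begin{remark}\label{comparison}
The angle $\theta$ in the proof of Lemma~\ref{key} is the argument of $1/G$, as
it is in \cite[Lemma~3.7]{HT}, and the same two sectors occur in both proofs.
There, computations with the L\'evy density exclude critical points with
$|\cos\theta|\ge\sqrt2/2$ and determine the sign of a second derivative for
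$|\cos\theta|\le\sqrt3/2$. Here the first task is done by \eqref{first-ineq}
and the second by \eqref{second-ineq}.
\end{remark}

\begin{remark}
Lemma~\ref{key} also holds at a real point $x$ across which $G$ continues
analytically with $\im G(x)<0$. The inequalities \eqref{first-ineq} and
\eqref{second-ineq} are then no longer strict, but since $\lambda\ne0$ they
still give $\lambda>0$, $\cos2\theta<0$ and $\im K''(w)<0$. So at such points
the density $f$ of $\mu$ itself has the property that $f'(x)=0$ implies
$f''(x)<0$.
\end{remark}

\end{document}
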